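\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Cl}{\operatorname{Cl}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\title{Constant terms and the almost alternating sign patterns of Andrews}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Kalita--Kundu--Storzer--Wang that the coefficients of the series $v_2(q)$, $v_3(q)$, and $v_4(q)$ from Ramanujan's Lost Notebook alternate in sign and tend to infinity in absolute value, outside a set of density zero. Up to a negligible term, each series is the constant term of an infinite product. Its coefficients are therefore integrals of that product over a torus, and the dominant saddle points already lie on the torus. The minor arc is handled by a uniform elementary inequality. No asymptotic formula is needed at any root of unity other than $-1$.
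\end{abstract}

\maketitle

\section{Introduction}

In 1986, Andrews~\cite{And86} drew attention to five $q$-series from Ramanujan's Lost Notebook whose coefficients behave unlike those of the familiar partition generating functions. The first, $\sigma(q)$, was explained by Andrews--Dyson--Hickerson~\cite{ADH} through the arithmetic of $\mathbb Q(\sqrt6)$. With $(a;q)_k\coloneqq\prod_{l=0}^{k-1}(1-aq^l)$, the other four are
\begin{align*}
v_1(q)&\coloneqq\sum_{k\ge0}\frac{q^{k(k+1)/2}}{(-q^2;q^2)_k},
&v_2(q)&\coloneqq\sum_{k\ge1}\frac{q^{2k^2-k}}{(-q;q^2)_k},\\
v_3(q)&\coloneqq\sum_{k\ge0}\frac{(-1)^kq^{k(k+1)/2}}{(-q;q)_k^2},
&v_4(q)&\coloneqq\sum_{k\ge0}\frac{(-1)^kq^{2k^2}}{(-q;q^2)_{2k}}.
\end{align*}
We write $v_j(q)=\sum_{n\ge0}V_j(n)q^n$.

Andrews predicted that these coefficients grow and follow regular sign patterns. For $V_1(n)$, Folsom--Males--Rolen--Storzer~\cite{FMRS} proved this outside a set of density zero. Kalita--Kundu--Storzer--Wang~\cite{KKSW} then treated the remaining three series. The indices at which the patterns break were studied by El Bachraoui~\cite{Bac} and Kalita~\cite{Kal}, who take the asymptotic formulas of \cite{FMRS,KKSW} as input. Our aim is a simpler proof of the main theorem of \cite{KKSW}, which reads as follows.

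\begin{lthm}\label{thm:A}
For each $j\in\{2,3,4\}$ there is a set $\mathcal E_j$ of positive integers, of natural density zero, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $|V_j(n)|\to\infty$ as $n\to\infty$ with $n\notin\mathcal E_j$.
\item We have $V_j(n)V_j(n+1)<0$ for every positive integer $n\notin\mathcal E_j$.
\end{enumerate}
In fact, $\mathcal E_j$ has $O(\sqrt X)$ elements up to $X$.
\end{lthm}

As in \cite{KKSW}, the signs are read off from an asymptotic formula, which we also prove. Let $\Li_2$ be the dilogarithm and put $G\coloneqq\Im\Li_2(e^{\pi i/3})=1.0149416\ldots$. All roots and logarithms are principal.

\begin{lthm}\label{thm:B}
For $j\in\{2,3,4\}$ and $n\to\infty$, we have
\[
V_j(n)=(-1)^n\alpha_j\frac{e^{2\sqrt n\Re\sqrt{W_j}}}{\sqrt n}
\left(\cos\Bigl(2\sqrt n\Im\sqrt{W_j}+\frac\pi4\Bigr)+O\bigl(n^{-1/2}\bigr)\right),
\]
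where
\[
\alpha_2=\frac1{\sqrt2\sqrt[4]3},\quad
\alpha_3=-\frac1{\sqrt[4]3},\quad
\alpha_4=\frac1{2\sqrt[4]3},\qquad
W_2=-\frac{\pi^2}{24}+\frac{iG}2,\quad W_3=W_4=\frac{iG}2.
\]
\end{lthm}

\begin{remark}
In \cite{KKSW} the error is printed as a factor $1+O(n^{-1/2})$ on the cosine, together with an exponentially smaller term. Read literally, that says more near the zeros of the cosine. However, it is derived there by adding two conjugate exponentials, each with its own relative error $O(n^{-1/2})$, and such a sum gives the additive error above. We claim only this form, which is all that Theorem~\ref{thm:A} requires.
\end{remark}

The proof in \cite{KKSW}, following \cite{FMRS}, finds the radial asymptotics of the series at every root of unity. It uses Watson-type integrals whose contours and branch cuts move with the direction of approach. It also relies on the asymptotic formula for $V_1(n)$ from \cite{FMRS} and on discrepancy theorems for multiples of $\sqrt n$ modulo one. We replace the discrepancy theorems by a direct count, and the rest by two observations.

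First, $v_3$ is the constant term in $u$ of an infinite product in $u$ and $q$, and so is $v_2$ after adding a negligible series (Proposition~\ref{prp:CT}). For $q=-e^{-z}$ and $u$ near $e^{i\theta}$, the product behaves like $e^{\Phi_j(\theta)/z}$. The real and imaginary parts of $\Phi_j$ attain their maxima \emph{simultaneously}, and there $\Phi_j=W_j$. Hence one application of Laplace's method on a fixed rectangle gives the main term of $V_j(n)$.

Second, on the rest of the circle it is enough to bound the defining series term by term (Lemma~\ref{le:minor}). The point is that two consecutive powers of $q^2$ cannot both be close to $1$ unless $q^2$ is. The same bound shows that $v_1$ is negligible on the whole circle. This lets us pass between $v_3$ and $v_4$ by the Lost Notebook identity \cite[(19.7.1)]{AB}
\begin{equation}\label{eq:Ram}
v_3(q)=v_1(-q)-2v_4(q)+2,
\end{equation}
which serves the same purpose in \cite{KKSW}. Besides \eqref{eq:Ram}, the only facts about $q$-series that we quote are Euler's two product expansions, Jacobi's triple product, and the transformation law of the eta function.

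Combining a constant term representation with the saddle-point method is an old idea. It goes back to Meinardus~\cite{Mei} and is used for series with positive coefficients in \cite{BHMV,BM}. Integrals with a theta function in the denominator, like ours for $v_3$, appear in \cite{BDP}. We make no claim of novelty for the identities in Proposition~\ref{prp:CT}, only for their use here. The single major arc is due to Wright~\cite{Wri}, and the radius of our circle is the one chosen in \cite{KKSW}.

Section~\ref{sec:prelim} collects the analytic tools. In Section~\ref{sec:series} we estimate the series, first near $-1$ and then elsewhere. Theorem~\ref{thm:B} is proved in Section~\ref{sec:coeff}, and Theorem~\ref{thm:A} in Section~\ref{sec:signs}. We do not treat the more general families of series considered in \cite{KKSW}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dilogarithms}
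We need $\Li_2(w)=\sum_{m\ge1}w^m/m^2$ only for $|w|\le1$. It satisfies $\Li_2(w)+\Li_2(-w)=\frac12\Li_2(w^2)$ and
\begin{equation}\label{eq:circle}
\Li_2(e^{i\theta})=\frac{(\pi-|\theta|)^2}4-\frac{\pi^2}{12}+i\Cl(\theta)
\qquad(|\theta|\le2\pi).
\end{equation}
Here Clausen's function $\Cl$ is odd and $2\pi$-periodic, with $\Cl'(\theta)=-\log(2\sin\frac\theta2)$ on $(0,2\pi)$. Thus $\Cl$ attains its maximum $G$ exactly at $\theta\equiv\frac\pi3\pmod{2\pi}$, and $\Cl''(\frac\pi3)=-\frac{\sqrt3}2$. By the maximum principle for harmonic functions,
\begin{equation}\label{eq:disc}
\Re\Li_2(w)\ge-\frac{\pi^2}{12}=\Li_2(-1),\qquad|\Im\Li_2(w)|\le G\qquad(|w|\le1).
\end{equation}

\subsection{Asymptotic tools}
Throughout, $t=\Re z$ is positive and small, and $z$ lies in a fixed cone $|\Im z|\le R\Re z$. Estimates are uniform in the cone, and implied constants may depend on $R$. The transformation law of the eta function gives, for fixed $m>0$,
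\begin{equation}\label{eq:eta}
E_m\coloneqq(e^{-mz};e^{-mz})_\infty=\sqrt{\frac{2\pi}{mz}}\,e^{-\pi^2/(6mz)}\,(1+O(t)).
\end{equation}
The next two lemmas are standard, and we include their short proofs.

\begin{lemma}\label{le:prod}
Fix $c>0$. For $|w|\le1$ we have
\[
(we^{-cz};e^{-2z})_\infty=\exp\left(-\frac{\Li_2(w)}{2z}+\Delta\right),
\]
where $\Delta=O(\log\frac1t)$ uniformly in $w$. If $w$ is bounded away from $1$, then $\Delta=\frac{1-c}2\log(1-w)+O(t)$.
\end{lemma}

\begin{proof}
Expanding the logarithm of each factor gives the formula with
\[
\Delta=-\sum_{m\ge1}\frac{w^m}m\,h(mz),\qquad
h(x)\coloneqq\frac{e^{-cx}}{1-e^{-2x}}-\frac1{2x}.
\]
The function $h$ is holomorphic at $0$ with $h(0)=\frac{1-c}2$, and $h(x)\ll(1+|x|)^{-1}$ in the cone. This proves the first estimate. Now write $h(x)=h(0)+xh_1(x)$, so that
\[
\Delta=h(0)\log(1-w)-z\sum_{m\ge1}w^mh_1(mz).
\]
In the cone, $h_1$ vanishes at infinity and $h_1'(x)\ll(1+|x|)^{-2}$. So $h_1$ has uniformly bounded variation along rays. The partial sums of $\sum w^m$ have modulus at most $2/|1-w|$, and summation by parts shows that the last sum is $O(1)$.
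\end{proof}

\begin{lemma}[Laplace's method]\label{le:Laplace}
Let $f$ and $\psi$ be smooth complex functions near $0\in\R^2$, and suppose that $\psi(x)=-ax_1^2-bx_2^2+O(|x|^3)$ with $\Re a,\Re b>0$. If $B$ is a sufficiently small fixed disc centred at $0$, then as $N\to\infty$,
\[
\int_Bf(x)e^{N\psi(x)}\bigl(1+O(N^{-1})\bigr)\,dx=\frac{\pi f(0)}{N\sqrt a\sqrt b}+O(N^{-2}).
\]
\end{lemma}

\begin{proof}
Replace $x$ by $x/\sqrt N$. For small $B$, Taylor's theorem turns the integrand into
\[
e^{-ax_1^2-bx_2^2}\bigl(f(0)+N^{-1/2}p(x)\bigr)+O\bigl(N^{-1}(1+|x|^6)e^{-\delta|x|^2}\bigr)
\]
on $\sqrt NB$, where $\delta>0$ and $p$ is an odd polynomial. The term with $p$ integrates to zero.
\end{proof}

\section{Asymptotics of \texorpdfstring{$v_j(q)$}{vj(q)}}\label{sec:series}

\subsection{Constant term representations}
Define
\[
\rho(q)\coloneqq\sum_{k\ge0}q^{k^2+k}(-q;q^2)_k
\]
and the two products
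\[
P_2\coloneqq\frac{(q^2;q^2)_\infty^2}{(-q;q^2)_\infty}\cdot
\frac{(-u;q)_\infty(-q/u;q)_\infty}{(u;q^2)_\infty},
\qquad
P_3\coloneqq\frac{(q;q)_\infty^2}{(-q;q)_\infty^2}\cdot
\frac{(-u;q)_\infty^2}{(u;q)_\infty(q/u;q)_\infty}.
\]

\begin{prp}\label{prp:CT}
Let $0<|q|<r<1$. The mean values of $P_2$ and $P_3$ on the circle $|u|=r$ are $v_2(q)+\rho(q)$ and $v_3(q)$, respectively.
\end{prp}

\begin{proof}
We use the identities of Euler and Jacobi \cite[Corollary~2.2 and Theorem~2.8]{AndBook}:
\begin{gather*}
\sum_{m\ge0}\frac{x^m}{(q^2;q^2)_m}=\frac1{(x;q^2)_\infty}\quad(|x|<1),\qquad
\sum_{m\ge0}\frac{q^{m^2}x^m}{(q^2;q^2)_m}=(-qx;q^2)_\infty,\\
\sum_{k\in\Z}q^{k^2}x^k=(q^2;q^2)_\infty(-qx;q^2)_\infty(-q/x;q^2)_\infty.
\end{gather*}
The first and third give
\[
(-q;q^2)_\infty P_2=\sum_{k\in\Z}q^{k^2-k}u^k\sum_{l\in\Z}q^{l^2}u^{-l}\sum_{m\ge0}\frac{u^m}{(q^2;q^2)_m}.
\]
The constant term comes from $l=k+m$. By the second identity it equals $\sum_{k\in\Z}q^{2k^2-k}(-q^{2k+1};q^2)_\infty$. After division by $(-q;q^2)_\infty$, the terms with $k\ge1$ sum to $v_2(q)$. The terms with $k=-\ell\le0$ sum to $\rho(q)$, because $(-q^{1-2\ell};q^2)_\ell=q^{-\ell^2}(-q;q^2)_\ell$.

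For $P_3$, put $T(u)\coloneqq(u;q)_\infty(q/u;q)_\infty$. From $T(qu)=-T(u)/u$ we get
\[
\frac1{T(q^ku)}=\frac{(-u)^kq^{k(k-1)/2}}{T(u)}.
\]
Hence $P_3\to0$ uniformly on $|u|=r|q|^k$ as $k\to\infty$. The mean value of $P_3$ is therefore the sum of the residues of $P_3/u$ at the points $u=q^{k+1}$, $k\ge0$. The residue of $1/(uT(u))$ at $q$ is $(q;q)_\infty^{-2}$, so its residue at $q^{k+1}$ is $(-1)^kq^{k(k+1)/2}(q;q)_\infty^{-2}$. The mean value is thus
\[
\sum_{k\ge0}(-1)^kq^{k(k+1)/2}\frac{(-q^{k+1};q)_\infty^2}{(-q;q)_\infty^2}=v_3(q).\qedhere
\]
\end{proof}

\subsection{The products near \texorpdfstring{$q=-1$}{q=-1}}
For $|\theta|\le\pi$, set
\[
\Phi_2(\theta)\coloneqq-\frac{\pi^2}{24}-\frac38\Bigl(|\theta|-\frac\pi3\Bigr)^2+\frac i2\Cl(\theta),
\qquad
\Phi_3(\theta)\coloneqq-\frac i2\Cl(2\theta).
\]
The key property of these functions is visible from the definitions:
\begin{equation}\label{eq:max}
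\Re\Phi_j(\theta)\le\Re W_j\qquad\text{and}\qquad\Im\Phi_j(\theta)\le\Im W_j.
\end{equation}
For $0<|\theta|<\pi$, with $\pm$ the sign of $\theta$, set
\[
g_2(\theta)\coloneqq\frac{e^{\pm\pi i/4}}{\sqrt2\,(1-e^{i\theta})^{1/4}},
\qquad
g_3(\theta)\coloneqq\pm i\,\Bigl|\cot\frac\theta2\Bigr|^{1/2}.
\]

\begin{prp}\label{prp:major}
Let $j\in\{2,3\}$, $q=-e^{-z}$, and $u=e^{i\theta-z/2}$. Then $|P_j|\le t^{-O(1)}|e^{\Phi_j(\theta)/z}|$ uniformly for $|\theta|\le\pi$. Uniformly on compact subsets of $0<|\theta|<\pi$, we have
\[
P_j=\frac\pi z\,g_j(\theta)\,e^{\Phi_j(\theta)/z}\,(1+O(t)).
\]
\end{prp}

\begin{proof}
By \eqref{eq:eta}, the factors of $P_2$ and $P_3$ that do not involve $u$ are, respectively,
\[
C_2=\frac{E_2^3}{E_1}=\frac\pi{\sqrt2\,z}e^{-\pi^2/(12z)}(1+O(t)),
\qquad
C_3=\frac{E_2^{10}}{E_1^4E_4^4}=\frac\pi z(1+O(t)).
\]
Put $w=e^{i\theta}$ and
\[
Q(w)\coloneqq(we^{-z/2};q)_\infty=(we^{-z/2};e^{-2z})_\infty(-we^{-3z/2};e^{-2z})_\infty.
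\]
Since $q/u=-\overline we^{-z/2}$, we have
\[
P_2=C_2\frac{Q(-w)Q(\overline w)}{(we^{-z/2};e^{-2z})_\infty},
\qquad
P_3=C_3\frac{Q(-w)^2}{Q(w)Q(-\overline w)}.
\]
For $w$ away from $1$ and $-1$, Lemma~\ref{le:prod} gives
\[
Q(w)=\exp\left(-\frac{\Li_2(w^2)}{4z}-\frac\lambda4+O(t)\right),
\qquad
\lambda\coloneqq\log\frac{1+w}{1-w}=\log\Bigl|\cot\frac\theta2\Bigr|\pm\frac{\pi i}2.
\]
Replacing $w$ by $-w$ or $\overline w$ changes $\lambda$ to $-\lambda$ or $\overline\lambda$. By \eqref{eq:circle}, the coefficients of $1/z$ in the exponents of $P_2$ and $P_3$ are therefore
\[
-\frac{\pi^2}{12}-\frac12\Re\Li_2(w^2)+\frac12\Li_2(w)=\Phi_2(\theta),
\qquad
\frac{\Li_2(\overline w^2)-\Li_2(w^2)}4=\Phi_3(\theta).
\]
Apart from $\frac\pi z(1+O(t))$, the remaining factors are
\[
2^{-1/2}e^{(\lambda-\overline\lambda)/4}(1-w)^{-1/4}=g_2(\theta),
\qquad
e^{(3\lambda-\overline\lambda)/4}=g_3(\theta).
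\]
The same computation with $\Delta=O(\log\frac1t)$ gives the bound for all $\theta$.
\end{proof}

\subsection{A uniform bound away from \texorpdfstring{$q=-1$}{q=-1}}
The \emph{major arc} of the circle $|q|=e^{-t}$ consists of the points $-e^{-z}$ with $\Re z=t$ and $|\Im z|\le Rt$. The \emph{minor arc} is its complement. The following lemma fixes the value of $R$.

\begin{lemma}\label{le:minor}
There is a constant $R\ge3$ such that, for all small $t$ and all integers $K\ge0$, the inequality
\[
\frac1{|(-q^c;q^2)_K|}\le\exp\left(\frac K2+\frac1{12t}\right)
\]
holds on the minor arc if $c=1$, and on the whole circle $|q|=e^{-t}$ if $c=2$.
\end{lemma}

\begin{proof}
Let $L$ be the logarithm of the left-hand side.

\smallskip
\noindent\textit{Case 1: $|1-q^2|\ge Rt$.}
Expanding the logarithms gives $L\le\sum_{m\ge1}S_m/m$, where
\[
S_m\coloneqq\Biggl|\sum_{k=0}^{K-1}q^{m(c+2k)}\Biggr|
\le\min\left(K,\ \frac1{2mt},\ \frac2{|1-q^{2m}|}\right).
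\]
In particular $S_1\le2/(Rt)$. The identity $1-q^2=(1-q^{2m+2})-q^2(1-q^{2m})$ shows that at least one of $S_m$ and $S_{m+1}$ is at most $4/(Rt)$. Pairing $m=2l$ with $m=2l+1$, we obtain
\[
L\le\sum_{l\ge1}\frac1{2l}\min\Bigl(K,\frac1{4lt}\Bigr)+\frac{\varepsilon(R)}t,
\qquad
\varepsilon(R)\coloneqq\frac2R+\sum_{l\ge1}\frac1{2l}\min\Bigl(\frac4R,\frac1{4l}\Bigr).
\]
Bounding the first minimum by $K$ for $l=1$ and by $1/(4lt)$ for $l\ge2$ gives
\[
L\le\frac K2+\frac1t\left(\frac{\pi^2/6-1}8+\varepsilon(R)\right).
\]
Now $(\pi^2/6-1)/8=0.0806\ldots<\frac1{12}$, and $\varepsilon(R)\to0$ as $R\to\infty$ by dominated convergence. We fix $R\ge3$ so large that the bracket is at most $\frac1{12}$.

\smallskip
\noindent\textit{Case 2: $|1-q^2|<Rt$.}
Write $q=\pm e^{-z}$ with $z=t(1+i\tau)$ and $|t\tau|\le\frac\pi2$. For small $t$ we have $|1-q^2|\ge2e^{-t}|\sin t\tau|\ge|t\tau|$, so $|\tau|\le R$. If $c=1$, the sign is $+$ because $q$ is on the minor arc. Hence for both values of $c$, the factors of $(-q^c;q^2)_K$ are $1+e^{-(c+2k)z}$ with $0\le k<K$.

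If $2Kt|\tau|\le\frac\pi2$, each factor has real part at least $1$, so $L\le0$. Otherwise,
\[
\beta\coloneqq\frac{|\tau|}{1+\tau^2}\le\min\Bigl(\frac1{|\tau|},\frac12\Bigr)\le\min\Bigl(\frac{4Kt}\pi,\frac12\Bigr).
\]
We write the finite product as a quotient of two infinite ones. Lemma~\ref{le:prod} and \eqref{eq:disc} give
\[
L=\Re\frac{\Li_2(-1)-\Li_2(-e^{-2Kz})}{2z}+O\Bigl(\log\frac1t\Bigr)
\le\frac{G\beta}{2t}+O\Bigl(\log\frac1t\Bigr).
\]
Finally,
\[
\frac{G\beta}{2t}=\frac{\pi\beta}{8t}+\frac{(4G-\pi)\beta}{8t}\le\frac K2+\frac{4G-\pi}{16t},
\]
and $(4G-\pi)/16=0.057\ldots<\frac1{12}$.
\end{proof}

\begin{corollary}\label{cor:minor}
Put $\mu_2\coloneqq0.1205$ and $\mu_3\coloneqq0.25$. As $t\to0$, we have $\rho(q)\ll e^{\mu_2/t}$ and $v_1(q)\ll e^{\mu_3/t}$ on the whole circle $|q|=e^{-t}$. On the minor arc, $v_j(q)\ll e^{\mu_j/t}$ for $j=2,3$.
\end{corollary}

\begin{proof}
For fixed $a>0$ and any real $b$, completing the square gives
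\[
\sum_{K\ge0}e^{-atK^2+bK}\ll t^{-1/2}e^{b^2/(4at)}.
\]
For $\rho$, we use $|(-q;q^2)_K|\le2^K$ and take $(a,b)=(1,\log2)$. Here $(\log2)^2/4=0.1201\ldots<\mu_2$. For the other series we use Lemma~\ref{le:minor}. For $v_2$, take $(a,b)=(2,\frac12+t)$ and note that $\frac1{32}+\frac1{12}<\mu_2$. For $v_1$, and for $v_4$ with $K=2k$, take $(a,b)=(\frac12,\frac12)$ and note that $\frac18+\frac1{12}<\mu_3$. The bound for $v_3$ then follows from \eqref{eq:Ram}.
\end{proof}

\section{Asymptotics of the coefficients \texorpdfstring{$V_j(n)$}{Vj(n)}}\label{sec:coeff}

In this section, we prove Theorem~\ref{thm:B}. First let $j\in\{2,3\}$, and write $W=W_j$ and $\sqrt W=\kappa+i\omega$. Then $0<\omega<3\kappa$, and
\begin{equation}\label{eq:kappa}
\kappa^2=\frac{|W|+\Re W}2=
\begin{cases}0.12097\ldots&\text{if }j=2,\\0.25373\ldots&\text{if }j=3,\end{cases}
\qquad\text{so}\qquad\mu_j<\kappa^2.
\end{equation}
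Put $N=\sqrt n$ and $t=\kappa/N$. We parametrize the circle $|q|=e^{-t}$ by $q=-e^{-s/N}$ with $s=\kappa+iy$. Since $v_j$ has real coefficients, Cauchy's formula reads
\begin{equation}\label{eq:Cauchy}
(-1)^nV_j(n)=\frac1{\pi N}\Re\int_0^{\pi N}v_j(-e^{-s/N})\,e^{Ns}\,dy.
\end{equation}
The major arc corresponds to $y\le R\kappa$. We call a quantity \emph{negligible} if it is $O(e^{(2\kappa-\delta)N})$ for some $\delta>0$.

\subsection*{Minor arc estimate}
A function of size $O(e^{\mu_j/t})$ in place of $v_j$ contributes $O(e^{(\kappa+\mu_j/\kappa)N})$ to \eqref{eq:Cauchy}. This is negligible by \eqref{eq:kappa}. By Corollary~\ref{cor:minor}, we may therefore discard the minor arc and, when $j=2$, add $\rho$ on the major arc. Proposition~\ref{prp:CT} then shows that, up to a negligible term, $(-1)^nV_j(n)$ is the real part of
\[
I\coloneqq\frac1{2\pi^2N}\int_0^{R\kappa}\int_{-\pi}^{\pi}P_j\,e^{Ns}\,d\theta\,dy.
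\]
Here $P_j$ is evaluated as in Proposition~\ref{prp:major}, with $z=s/N$.

\subsection*{Major arc estimate}
The exponential factor of the integrand is $e^{N(\Phi_j(\theta)/s+s)}=e^{2N\sqrt W}e^{N\psi}$, where
\[
\psi(\theta,y)\coloneqq\frac{\Phi_j(\theta)-W-(y-\omega)^2}s.
\]
We have
\[
|s|^2\Re\psi=\kappa\Re\bigl(\Phi_j(\theta)-W\bigr)+y\Im\bigl(\Phi_j(\theta)-W\bigr)-\kappa(y-\omega)^2.
\]
By \eqref{eq:max}, none of the three terms is positive. Their sum vanishes exactly when $y=\omega$ and $\Phi_j(\theta)=W$. This happens at the points $(\theta_0,\omega)$ with
\[
\theta_0=\frac\pi3\quad(j=2),\qquad\qquad\theta_0\in\Bigl\{-\frac\pi6,\frac{5\pi}6\Bigr\}\quad(j=3),
\]
which are interior to the rectangle of integration. Outside small discs around them, $\Re\psi$ is bounded above by a negative constant, by compactness. The first part of Proposition~\ref{prp:major} shows that this region contributes a negligible amount.

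Inside each disc, put $A\coloneqq-\Phi_j''(\theta_0)$. Thus $A=\frac{\sqrt3}2e^{\pi i/6}$ for $j=2$, and $A=\sqrt3\,e^{\pi i/2}$ at both points for $j=3$. Up to terms of third order,
\[
\psi=-\frac A{2\sqrt W}(\theta-\theta_0)^2-\frac1{\sqrt W}(y-\omega)^2.
\]
Both $A/\sqrt W$ and $1/\sqrt W$ have positive real part, since $0<\arg A\le\frac\pi2$ and $0<\arg\sqrt W<\frac\pi2$. By Proposition~\ref{prp:major} and Lemma~\ref{le:Laplace}, the disc contributes
\[
\frac{e^{2N\sqrt W}}{2\pi}\iint\frac{g_j(\theta)}s\,e^{N\psi}\bigl(1+O(N^{-1})\bigr)\,d\theta\,dy
=\frac{e^{2N\sqrt W}}N\left(\frac{g_j(\theta_0)}{\sqrt{2A}}+O(N^{-1})\right)
\]
to $I$. The values of $g_j$ that we need are
\[
g_2\Bigl(\frac\pi3\Bigr)=\frac{e^{\pi i/3}}{\sqrt2},
\qquad
g_3\Bigl(-\frac\pi6\Bigr)+g_3\Bigl(\frac{5\pi}6\Bigr)=-i\sqrt{2+\sqrt3}+i\sqrt{2-\sqrt3}=-i\sqrt2.
\]
For both values of $j$, summing over $\theta_0$ gives
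\[
I=\frac{e^{2N\sqrt W}}N\Bigl(\alpha_je^{\pi i/4}+O(N^{-1})\Bigr).
\]
Taking real parts proves Theorem~\ref{thm:B} for $j=2,3$.

\subsection*{The case \texorpdfstring{$j=4$}{j=4}}
Keep the notation of the case $j=3$. Corollary~\ref{cor:minor} and Cauchy's inequality give $V_1(n)\ll e^{(\kappa+\mu_3/\kappa)N}$, which is negligible. By \eqref{eq:Ram}, we have $V_4(n)=\frac12\bigl((-1)^nV_1(n)-V_3(n)\bigr)$ for $n\ge1$. Since $\alpha_4=-\alpha_3/2$ and $W_4=W_3$, Theorem~\ref{thm:B} follows.\qed

\section{The sign patterns of \texorpdfstring{$V_j(n)$}{Vj(n)}}\label{sec:signs}

It remains to count the indices at which the cosine in Theorem~\ref{thm:B} is small.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Fix $j\in\{2,3,4\}$, write $\sqrt{W_j}=\kappa+i\omega$, and put $x_n\coloneqq2\omega\sqrt n+\frac\pi4$. By Theorem~\ref{thm:B}, there is a constant $C$ such that for all $n\ge1$,
\[
V_j(n)=(-1)^n\alpha_j\frac{e^{2\kappa\sqrt n}}{\sqrt n}\,c_n
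\qquad\text{with}\qquad|c_n-\cos x_n|\le\frac C{\sqrt n}.
\]
Define
\[
\mathcal E_j\coloneqq\left\{n\ge1:\ |\cos x_n|\le\frac{C+\omega+1}{\sqrt n}\right\}.
\]
Since $0<x_{n+1}-x_n\le\omega/\sqrt n$, both $c_n$ and $c_{n+1}$ lie within $(C+\omega)/\sqrt n$ of $\cos x_n$. If $n\notin\mathcal E_j$, they therefore have the same sign, and $|c_n|>1/\sqrt n$. This gives (ii). It also gives $|V_j(n)|\ge|\alpha_j|e^{2\kappa\sqrt n}/n$, and hence (i).

If $n\in\mathcal E_j$, then $x_n=(m+\frac12)\pi+O(n^{-1/2})$ for some integer $m\ge0$. Solving for $\sqrt n$ and squaring, we find
\[
n=\frac{\pi^2}{4\omega^2}\Bigl(m+\frac14\Bigr)^2+O(1).
\]
Each $m$ thus accounts for a bounded number of $n$, and $n\le X$ forces $m\ll\sqrt X$. So $\mathcal E_j$ has $O(\sqrt X)$ elements up to $X$, and in particular it has density zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AndBook}
G.~E. Andrews.
\emph{The Theory of Partitions}.
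Addison-Wesley, 1976.

\bibitem{And86}
G.~E. Andrews.
Questions and conjectures in partition theory.
\emph{Amer. Math. Monthly}, 93:708--711, 1986.

\bibitem{AB}
G.~E. Andrews and B.~C. Berndt.
\emph{Ramanujan's Lost Notebook. Part V}.
Springer, 2018.

\bibitem{ADH}
G.~E. Andrews, F.~J. Dyson, and D.~Hickerson.
Partitions and indefinite quadratic forms.
\emph{Invent. Math.}, 91:391--407, 1988.

\bibitem{BDP}
C.~Beem, T.~Dimofte, and S.~Pasquetti.
Holomorphic blocks in three dimensions.
\emph{J. High Energy Phys.}, 2014(12):177, 2014.

\bibitem{BHMV}
K.~Bringmann, A.~Holroyd, K.~Mahlburg, and M.~Vlasenko.
$k$-run overpartitions and mock theta functions.
arXiv:1203.6344.

\bibitem{BM}
K.~Bringmann and K.~Mahlburg.
Asymptotic formulas for stacks and unimodal sequences.
arXiv:1308.6813.

\bibitem{Bac}
M.~El~Bachraoui.
Proofs for Andrews' Conjectures 5 and 6 on $v_1(q)$.
arXiv:2604.08013.

\bibitem{FMRS}
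A.~Folsom, J.~Males, L.~Rolen, and M.~Storzer.
Oscillating asymptotics and conjectures of Andrews.
arXiv:2305.16654.

\bibitem{Kal}
J.~Kalita.
Exceptional sign pairs in oscillatory asymptotics and conjectures of Andrews.
arXiv:2607.20858.

\bibitem{KKSW}
J.~Kalita, D.~Kundu, M.~Storzer, and X.~Wang.
On a conjecture of Andrews and almost alternating sign patterns.
arXiv:2607.01210.

\bibitem{Mei}
G.~Meinardus.
\"Uber Partitionen mit Differenzenbedingungen.
\emph{Math. Z.}, 61:289--302, 1954.

\bibitem{Wri}
E.~M. Wright.
Stacks. II.
\emph{Quart. J. Math. Oxford Ser. (2)}, 22:107--116, 1971.

\end{thebibliography}

\end{document}
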